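\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Ni}{N_{\mathrm{ini}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\title{A short proof of the large-delay limit for the NNLIF model, for every connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rieutord and Salort \cite{RS} proved that, when the synaptic delay $d$ is large, an inhibitory NNLIF network follows a sequence of pseudo-equilibria, one for each time interval of length $d$. We deduce their theorem from a single differential inequality. It concerns a weighted $L^1$ norm of the determinant $u(t,x)\ub(y)-\ub(x)u(t,y)$ formed from the solution and a pseudo-equilibrium, and the weight is explicit. Neither a Doeblin--Harris argument nor a pointwise bound on the firing rate is needed. The proof gives the rate $1/d$, and it applies unchanged to excitatory networks and to all potentials $V_R<V_F$.
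\end{abstract}

\noindent\textit{Keywords:} Integrate-and-Fire, synaptic delay, pseudo-equilibria, doubling of variables, Kato's inequality.\\
\textit{Mathematics Subject Classification.} 35B40, 35Q84, 35Q92.

\tableofcontents

\section{Introduction}

\subsection{Context}

The nonlinear noisy leaky integrate-and-fire (NNLIF) model \cite{BH} represents a large neuronal network by the probability density $u(t,v)$ of the membrane potential $v\in\Omega:=(-\infty,V_F)$. With a synaptic delay $d>0$, it is the system
\begin{equation}\label{eq:delay}
\left\{
\begin{aligned}
&\partial_t u+\partial_v\big((bN(t-d)-v)u\big)-\partial_v^2u=N(t)\,\delta_{V_R}, && t>0,\ v\in\Omega,\\
&u(t,V_F)=0,\qquad N(t)=-\partial_vu(t,V_F), && t>0,\\
&u(0,\cdot)=u^0,\qquad N=\Ni\ \text{ on }[-d,0).
\end{aligned}
\right.
\end{equation}
Neurons fire at $V_F$ and restart from $V_R<V_F$. The firing rate $N$ acts back on the drift through the connectivity $b$, which is negative for inhibitory networks and positive for excitatory ones. Distances between densities are measured in the space $L^1_v$, with norm
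\[
\|g\|:=\int_\Omega(1+v^2)\,|g(v)|\,dv .
\]

Steady states, and relaxation for $b=0$, were studied in \cite{CCP}. Classical solutions were constructed in \cite{CGGS} for $d=0$, and in \cite{CRSS} for $d>0$, where they are global for both signs of $b$. Without delay, relaxation to equilibrium is known for weak coupling \cite{CPSS}, and a recent preprint \cite{Bh} obtains it for all $b<0$. A large delay changes the dynamics. C\'aceres, Ca\~nizo and Ramos-Lora \cite{CCR} proposed to describe this regime by a discrete sequence of \emph{pseudo-equilibria}. Rieutord and Salort \cite{RS} justified the description over any fixed number of delay intervals, when $b\le0$ and $0<V_R<V_F$. They left the case $b>0$ as a question.

The proof in \cite{RS}, the only one we know of, is an induction that rests on three results. The first is a Doeblin--Harris theorem for bounded time-dependent inputs; it uses a localization of the mass, a transformation to a Stefan-type problem and a lower bound for the heat equation. The second is a perturbation estimate based on Duhamel's formula. The third is an $L^\infty$ bound on $N$, uniform in $d$, obtained from two supersolutions and a local maximum estimate. Our purpose is to replace all three by one elementary inequality.

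\subsection{Main results and strategy}

\begin{definition}[Pseudo-equilibria, \cite{CCR}]
For $c\in\R$, let
\[
\ub_c(v)=\Nb_c\,e^{-(v-c)^2/2}\int_{\max(v,V_R)}^{V_F}e^{(z-c)^2/2}\,dz,
\]
where $\Nb_c>0$ is chosen so that $\int_\Omega\ub_c=1$. The pseudo-equilibrium associated with an activity $J\ge0$ is $\ub_{bJ}$, and its firing rate is $\Phi_b(J):=\Nb_{bJ}$.
\end{definition}

As in \cite{RS}, the theorem concerns a given solution, and we do not revisit existence. Solutions are understood in the sense of Definition~\ref{def:sol} below, which includes the classical ones.

\begin{theorem}[Large-delay limit]\label{th:main}
Let $V_R<V_F$, $b\in\R$, $\Ni\ge0$, and let $u^0\in L^1_v$ be a probability density. For $d>0$, let $(u_d,N_d)$ solve \eqref{eq:delay}, and put $\tilde u_d(\tau)=u_d(d\tau)$, $\tilde N_d(\tau)=N_d(d\tau)$. With $J_n=\Phi_b^{\,n}(\Ni)$, define
\[
\tilde u_\infty(\tau)=\ub_{bJ_n},\qquad \tilde N_\infty(\tau)=J_{n+1}\qquad\text{for }\tau\in[n,n+1),\ n\ge0.
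\]
Then for every $M\in\mathbb N$ there is a constant $K_M$, depending only on $M$, $b$, $V_R$, $V_F$, $\Ni$ and $\|u^0\|$, such that for all $d>0$
\begin{equation}\label{eq:main}
\int_0^M\Big(\|\tilde u_d(\tau)-\tilde u_\infty(\tau)\|+|\tilde N_d(\tau)-\tilde N_\infty(\tau)|\Big)\,d\tau\le\frac{K_M}{d}.
\end{equation}
\end{theorem}

Letting $d\to\infty$ gives \cite[Theorem 1]{RS}, without the hypotheses $b\le0$, $V_R>0$ and $u^0\in\mathcal C^1$.

\begin{remark}[Indexing of the activity]\upshape
In the June 2026 text of \cite{RS}, the limiting activity on $[n,n+1)$ is printed as $J_n$. That step function is the limit of the \emph{delayed} activity $\tilde N_d(\tau-1)$, as \eqref{eq:main} shows after a shift. For $\tilde N_d$ itself the index must be $n+1$: already on $[0,d]$, where the input is the constant $b\Ni$, the flux relaxes to $\Phi_b(\Ni)=J_1$. The profile $\tilde u_\infty$ is the same as in \cite{RS}.
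\end{remark}

For $b<0$, the sequences $(J_{2n})$ and $(J_{2n+1})$ converge, either both to the fixed point of $\Phi_b$ or, as happens for strong inhibition, to the two points of a $2$-cycle \cite[Section 2]{CCR}. The next statement therefore covers both cases of \cite[Corollary 2]{RS}.

\begin{corollary}[Periodic limits]\label{cor:per}
Assume that $J_{2n}\to N^{\mathrm e}$ and $J_{2n+1}\to N^{\mathrm o}$, with finite limits. Let $N_{\mathrm{per}}$ be the $2$-periodic function equal to $N^{\mathrm o}$ on $[0,1)$ and to $N^{\mathrm e}$ on $[1,2)$. Then
\[
\lim_{M\to\infty}\ \lim_{d\to\infty}\int_M^{M+2}|\tilde N_d(\tau)-N_{\mathrm{per}}(\tau)|\,d\tau=0 .
\]
\end{corollary}

On each interval $[nd,(n+1)d]$ the equation is linear, with an input that should be close to $c=bJ_n$. One would like to estimate $\int|u-\ub_c|\,\phi$ for a weight satisfying $\phi''+(c-v)\phi'<0$ and $\phi(V_F)>\phi(V_R)$. Integration against $\ub_c$ shows that no such weight exists. We therefore pass to two variables and consider
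\[
W(t,x,y)=u(t,x)\,\ub_c(y)-\ub_c(x)\,u(t,y).
\]
Its integral in $y$ is $u-\ub_c$. It vanishes on the diagonal, so a weight may have a convex corner there at no cost. With this freedom a suitable weight exists, and it can be written down. The resulting inequality bounds the error on the outgoing flux in $L^1(dt)$ in terms of the error on the input in the same norm. The induction then closes with no further estimate.

The ingredients have well-known origins. The function $W$ has the form of a Karlin--McGregor determinant \cite{KM}, and estimating it is an analytic version of Doeblin's coupling \cite{Do}, in which two independent copies run until they meet. Couplings of diffusions that jump from the boundary are studied in \cite{KW,BA}. Two-variable weights combining concavity with a Lyapunov function appear in \cite{EGZ,Po}, and the exponential in ours is Hopf's classical barrier. From \cite{RS} we keep the induction over delay intervals, and the idea of reading the flux error from the boundary term of an $L^1$ estimate with weight $(v-V_R)^2$. Our contribution is the choice of a functional that handles the reset, the flux and an unbounded input at once.

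Section~\ref{sec:linear} proves the estimate for a prescribed input. Section~\ref{sec:induction} deduces Theorem~\ref{th:main} and Corollary~\ref{cor:per}.

\section{Stability of pseudo-equilibria under integrable perturbations of the input}\label{sec:linear}

Given $I\in L^1(0,T)$, of any sign, we study
\begin{equation}\label{eq:linear}
\partial_t u+\partial_v\big((I(t)-v)u\big)-\partial_v^2u=N(t)\,\delta_{V_R},\qquad u(t,V_F)=0,\qquad N(t)=-\partial_vu(t,V_F).
\end{equation}
The Dirac mass amounts to a jump of $\partial_vu$ at $V_R$. Accordingly, let $\D$ be the vector space of continuous functions $g$ on $(-\infty,V_F]$ that are $W^{2,1}$ on every bounded open subinterval of $\Omega\setminus\{V_R\}$ and satisfy
\[
g(V_F)=0,\qquad g'(V_R^-)-g'(V_R^+)=N_g,\qquad\text{where }N_g:=-g'(V_F^-).
\]
For $a\in\R$ and $g\in\D$, let $L_ag=g''-((a-v)g)'$, computed away from $V_R$.

\begin{definition}\label{def:sol}
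A solution of \eqref{eq:linear} is a family of probability densities $u\in\mathcal C([0,T];L^1(\Omega))$, bounded in $L^1_v$, such that $u(t)\in\D$ for almost every $t$ and
\[
\partial_tu=L_{I(t)}u\in L^1_{\mathrm{loc}}\big((0,T)\times(-\infty,V_F]\big).
\]
Its firing rate is $N(t)=N_{u(t)}$. A solution of \eqref{eq:delay} is a solution in this sense on each interval $[nd,(n+1)d]$, with input $bN(t-d)$.
\end{definition}

Remark~\ref{rk:classical} records the routine check that classical solutions qualify. The pseudo-equilibria satisfy $(c-v)\ub_c-\ub_c'=\Nb_c\mathbf 1_{(V_R,V_F)}$ and have a Gaussian tail. Hence
\begin{equation}\label{eq:stat}
\ub_c\in\D,\qquad N_{\ub_c}=\Nb_c,\qquad L_a\ub_c=-(a-c)\,\ub_c',\qquad \|\ub_c\|+\|\ub_c'\|<\infty .
\end{equation}

\begin{theorem}\label{th:stab}
Let $c\in\R$. There is a constant $C$, depending only on $c$, $V_R$ and $V_F$, such that for all $T>0$ and $I\in L^1(0,T)$, every solution of \eqref{eq:linear} satisfies
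\[
\|u(T)\|+\int_0^T\Big(\|u(t)-\ub_c\|+|N(t)-\Nb_c|\Big)dt\le C\,\|u(0)\|\exp\Big(C\int_0^T|I(t)-c|\,dt\Big).
\]
\end{theorem}

We first build the weight, then prove a one-dimensional inequality, and finally apply it to $W$. Translating $v$, $I$ and $c$ by $-V_R$ preserves the equation and changes $\|\cdot\|$ into an equivalent norm. So, for the rest of this section,
\[
V_R=0,\qquad V_F=\ell>0,\qquad \ub=\ub_c,\qquad \Nb=\Nb_c,
\]
and $C$ denotes constants that depend only on $c$ and $\ell$.

\subsection{An explicit weight in two variables}

Set
\[
\rho(x,y)=1+x^2+y^2+\frac\ell2\,|x-y|,\qquad
\A_a=\partial_x^2+\partial_y^2+(a-x)\partial_x+(a-y)\partial_y .
\]
The operator $\A_a$ is always applied pointwise, off the diagonal. The term $|x-y|$ is there to remove the critical point of $x^2+y^2$.

\begin{proposition}[Weight]\label{prop:weight}
There are a smooth function $f$ and a constant $B$, depending only on $c$ and $\ell$, such that $\Psi=f(\rho)$ satisfies $\rho\le\Psi\le B\rho$ and
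\begin{align}
\Psi(\ell,y)-\Psi(0,y)&\ge \ell^2/2 &&\text{for all }y,\label{eq:reset}\\
\A_a\Psi&\le-\rho/2+2B\,|a-c|\,\rho &&\text{for }x\ne y,\ a\in\R.\label{eq:drift}
\end{align}
Moreover, $f'$ and $f''$ are bounded on $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $R=5+2c^2$, $k=4R/\ell^2$, $B=1+e^{2kR}$, and
\[
f(r)=\int_0^r\big(1+e^{k(2R-s)}\big)\,ds .
\]
On $[0,\infty)$ we have $1\le f'\le B$ and $|f''|\le kB$, so $\rho\le\Psi\le B\rho$. The triangle inequality gives $\rho(\ell,y)-\rho(0,y)\ge\ell^2-\ell^2/2$, and \eqref{eq:reset} follows from $f'\ge1$.

For $x\neq y$,
\begin{gather*}
\A_c\rho=4+2c(x+y)-2(x^2+y^2)-\tfrac\ell2|x-y|\le R-\rho,\\
|\nabla\rho|^2\ge\tfrac12(\partial_x\rho-\partial_y\rho)^2=\tfrac12\big(2|x-y|+\ell\big)^2\ge\ell^2/2 .
\end{gather*}
With $\theta=e^{k(2R-\rho)}$, this gives
\[
\A_c\Psi=(1+\theta)\,\A_c\rho-k\theta\,|\nabla\rho|^2\le R-\rho-R\theta\le-\rho/2 .
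\]
The last step holds because either $R\le\rho/2$ or $\theta\ge1$. Finally, $(\A_a-\A_c)\Psi=2(a-c)(x+y)f'(\rho)$ and $|x+y|\le\rho$, which proves \eqref{eq:drift}.
\end{proof}

\subsection{Kato's inequality with reset}

This version of Kato's inequality \cite{Ka} allows the test function to have a corner at a zero of $g$. We set $\sgn0=0$.

\begin{proposition}\label{prop:kato}
Let $a\in\R$, $g\in\D$ and $y\in\Omega$, with $g(y)=0$. Let $\phi\ge0$ vanish near $-\infty$ and be of class $\mathcal C^2$ on $(-\infty,y]$ and on $[y,\ell]$. Then
\[
\int_\Omega\sgn(g)\,(L_ag)\,\phi\le\int_\Omega|g|\,\big(\phi''+(a-v)\phi'\big)-|N_g|\,\big(\phi(\ell)-\phi(0)\big).
\]
\end{proposition}

\begin{proof}
Let $(\alpha,\beta)$ be a connected component of $\{g\ne0\}$, and let $\sigma$ be the sign of $g$ on it. This interval does not contain $y$, and $g$ vanishes at its finite endpoints. Two integrations by parts give
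\begin{align*}
\int_\alpha^\beta\sigma\,(L_ag)\,\phi={}&\int_\alpha^\beta|g|\,\big(\phi''+(a-v)\phi'\big)\\
&-|g'(\alpha^+)|\,\phi(\alpha)-|g'(\beta^-)|\,\phi(\beta)+\sigma N_g\,\phi(0)\,\mathbf 1_{\{\alpha<0<\beta\}},
\end{align*}
with no term at $\alpha$ if $\alpha=-\infty$. We sum over the components. At most one contains $0$, and its last term is at most $|N_g|\phi(0)$. If $N_g\ne0$, one component has $\beta=\ell$ and supplies the term $-|N_g|\phi(\ell)$. All other endpoint terms are nonpositive.
\end{proof}

\subsection{The differential inequality}

\begin{proof}[Proof of Theorem \ref{th:stab}]
Double integrals are taken over $\Omega^2$. Define
\[
W(t,x,y)=u(t,x)\,\ub(y)-\ub(x)\,u(t,y),\qquad E(t)=\iint|W|\,\Psi .
\]
Since $\int W\,dy=u-\ub$ and $1+x^2\le\rho\le\Psi\le C(1+x^2)(1+y^2)$, we have
\begin{equation}\label{eq:equiv}
\|u-\ub\|\le\iint|W|\,\rho\le E\le C\|u\|,\qquad\text{and hence}\qquad \|u\|\le C(1+E).
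\end{equation}
We claim that
\begin{equation}\label{eq:key}
\frac{dE}{dt}+\frac12\iint|W|\,\rho+\ell^2\,|N-\Nb|\le C\,|I-c|\,(1+E),
\end{equation}
in the sense that the integrated inequality holds on every $[t_1,t_2]\subset[0,T]$.

\medskip\noindent\textbf{Step 1. Computation with a truncated weight.}
For almost every $t$ and every $y\in\Omega$, the function $g=W(t,\cdot,y)$ is a linear combination of $u(t)$ and $\ub$. Thus $g\in\D$, and $g(y)=0$. By \eqref{eq:stat},
\begin{equation}\label{eq:slice}
\begin{aligned}
L_Ig(x)&=\partial_tu(t,x)\,\ub(y)+(I-c)\,\ub'(x)\,u(t,y),\\
N_g&=N(t)\,\ub(y)-\Nb\,u(t,y)=:\nu(t,y).
\end{aligned}
\end{equation}
Fix $\chi\in\mathcal C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$. For $m\ge1+\ell$, set
\[
\chi_m=\chi(\cdot/m),\qquad \Psi_m(x,y)=\chi_m(x)\chi_m(y)\Psi(x,y),\qquad E_m=\iint|W|\,\Psi_m .
\]
By Definition~\ref{def:sol}, $E_m$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T)$. As $W$ is antisymmetric and $\Psi_m$ is symmetric,
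\[
E_m'=\iint\sgn(W)\,\partial_tW\,\Psi_m=2\iint\sgn(W)\,\partial_tu(t,x)\,\ub(y)\,\Psi_m .
\]
Insert \eqref{eq:slice}, apply Proposition~\ref{prop:kato} with $\phi=\Psi_m(\cdot,y)$, use \eqref{eq:reset}, and integrate in $y$. By symmetry, $2\iint|W|\,(\partial_x^2+(I-x)\partial_x)\Psi_m=\iint|W|\,\A_I\Psi_m$. We obtain
\begin{equation}\label{eq:trunc}
E_m'+\ell^2\int_\Omega|\nu|\,\chi_m\,dy\le\iint|W|\,\A_I\Psi_m+C\,|I-c|\,\|\ub'\|\,\|u\| .
\end{equation}

\medskip\noindent\textbf{Step 2. Proof of \eqref{eq:key}.}
Integrate \eqref{eq:trunc} over $[t_1,t_2]$ and let $m\to\infty$. The functions $f'$, $f''$, $\chi_m'$, $\chi_m''$ and $v\chi_m'(v)$ are bounded uniformly in $m$, so $|\A_I\Psi_m|\le C(1+|I|)\rho$. Since $I\in L^1(0,T)$ and $\|u\|$ is bounded, dominated convergence applies on the right. Fatou's lemma applies to the flux term, and $E_m\to E$ at every time. Thus \eqref{eq:trunc} holds, in integrated form, with $E$, $1$, $\Psi$ in place of $E_m$, $\chi_m$, $\Psi_m$. Because $u$ and $\ub$ have unit mass,
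\[
\int_\Omega|\nu|\,dy\ge\Big|\int_\Omega\nu\,dy\Big|=|N-\Nb| .
\]
Together with \eqref{eq:drift} and \eqref{eq:equiv}, this gives \eqref{eq:key}.

\medskip\noindent\textbf{Step 3. Conclusion.}
By \eqref{eq:equiv} and \eqref{eq:key}, the function
\[
F(t)=1+E(t)+\int_0^t\Big(\tfrac12\|u-\ub\|+\ell^2|N-\Nb|\Big)ds
\]
is bounded and satisfies $F(t)\le F(0)+C\int_0^t|I-c|\,F\,ds$. Gronwall's lemma yields $F(T)\le F(0)\exp\big(C\int_0^T|I-c|\big)$. It remains to note that $\|u(T)\|\le CF(T)$, and that $F(0)\le C\|u(0)\|$ because $\|u(0)\|\ge1$.
\end{proof}

\begin{remark}[Classical solutions]\label{rk:classical}\upshape
Let $u$ be a classical solution of \eqref{eq:linear}, nonnegative and of unit mass, with $u(0)\in L^1_v$ and with $I\in L^1(0,T)$ and $N$ continuous on $(0,T)$. Then $u$ satisfies Definition~\ref{def:sol}. The check is only qualitative.

Continuity in $L^1$ follows from Scheff\'e's lemma. For the second moment, test the equation with $\phi=m\,\eta(v^2/m)$, where $\eta$ is smooth, concave, equal to the identity near $0$ and eventually constant. This is allowed since the mass is conserved. As $N\ge0$ and $s\eta'(s)\le\eta(s)$, we get $\frac{d}{dt}\int\phi u\le2+|I|(1+\int\phi u)$. Apply Gronwall's lemma and let $m\to\infty$.

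For the derivatives, extend $u$ by zero to $v>\ell$. Then
\[
\partial_tu-\partial_v^2u=-\partial_v\big((I-v)u\big)+N(\delta_0-\delta_\ell).
\]
The right side is the $v$-derivative of a locally bounded function, so $\partial_vu\in L^2_{\mathrm{loc}}$. A solution $w$ of the heat equation with source in $L^2_{\mathrm{loc}}$ has $\partial_tw,\partial_v^2w\in L^2_{\mathrm{loc}}$, up to a boundary on which it vanishes (localize \cite[\S7.1.3]{Ev}). This applies to $u$ on $(-\infty,\ell]\setminus\{0\}$. Near $0$ it applies to $u(t,v)+u(t,v+\ell)$, for which the Dirac masses cancel. Subtracting $u(t,v+\ell)$ gives the required regularity of $u$ on both sides of $0$.
\end{remark}

\section{Proof of Theorem \ref{th:main}: induction over the delay intervals}\label{sec:induction}

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $S_{-1}=\|u^0\|$ and, for $n\ge0$,
\[
S_n=\|u_d((n+1)d)\|+\int_{nd}^{(n+1)d}\Big(\|u_d(t)-\ub_{bJ_n}\|+|N_d(t)-J_{n+1}|\Big)dt .
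\]
On $[nd,(n+1)d]$, the function $u_d$ solves \eqref{eq:linear} with $I(t)=bN_d(t-d)$. Take $c=bJ_n$, so that $\Nb_c=J_{n+1}$. We have $\|u_d(nd)\|\le S_{n-1}$ and
\[
\int_{nd}^{(n+1)d}|I-c|\,dt=|b|\int_{(n-1)d}^{nd}|N_d-J_n|\,dt\le|b|\,S_{n-1};
\]
for $n=0$ this integral is zero. Theorem~\ref{th:stab} gives
\[
S_n\le C_n\,S_{n-1}\exp\big(C_n|b|\,S_{n-1}\big),
\]
where $C_n$ depends only on $bJ_n$, $V_R$ and $V_F$. By induction, each $S_n$ is bounded independently of $d$. After the change of variable $t=d\tau$, the left side of \eqref{eq:main} is at most $(S_0+\dots+S_{M-1})/d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:per}]
By Theorem~\ref{th:main}, the inner limit equals $\int_M^{M+2}|\tilde N_\infty-N_{\mathrm{per}}|\,d\tau$. This tends to $0$ by the assumption on $(J_n)$.
\end{proof}

\section{Conclusion}

The large-delay limit follows from inequality \eqref{eq:key}, in which the input and the firing rate are both measured in $L^1(dt)$. The obstacle to the excitatory case identified in \cite{RS} was the lack of a pointwise bound on $N_d$, uniform in $d$. The present argument does not use such a bound, and it does not provide one.

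Our bound on $K_M$ grows very quickly with $M$. As in \cite{RS}, the limit $d\to\infty$ is therefore taken before $M\to\infty$, and the existence of a periodic solution for a fixed large delay is not addressed.

\end{document}
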